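\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Zakharov type system]{A short proof of decay and scattering\\ for a Zakharov type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Pusateri, Sosoe and Wong proved global existence, pointwise decay and scattering for small localized solutions of a family of wave-Schr\"odinger systems on $\R^3$. The family depends on a parameter $\gamma\in(0,1]$ and contains the Zakharov system. We give a short proof in physical space. One commutator identity yields both weighted estimates for the Schr\"odinger component, and its error term solves a wave equation that is controlled by the local conservation of mass. The argument is uniform in $\gamma$, includes $\gamma=0$, and gives the decay rate $t^{-7/6+}$ for the Schr\"odinger component throughout this range.
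\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main result}
This paper concerns the Cauchy problem on $\R^3$ for the systems
\begin{equation}\label{ZS}
\left\{
\begin{array}{l}
i\partial_t u+\Delta u=nu,\\[4pt]
\Box n=\Lambda^{1+\gamma}|u|^2,
\end{array}
\right.
\qquad (u,n,\partial_t n)(0)=(u_0,n_0,n_1).
\end{equation}
Here $u$ is complex, $n$ is real, $\Box=-\partial_t^2+\Delta$ and $\Lambda=\sqrt{-\Delta}$. Writing $\jx=(1+|x|^2)^{1/2}$, we prove the following.

\begin{theorem}\label{main}
Let $0<\alpha<1/6$. There are an integer $N$ and a constant $\e_0>0$, depending only on $\alpha$, with the following property. If $\gamma\in[0,1]$ and
\begin{equation}\label{data}
\|u_0\|_{H^{N+1}}+\|n_0\|_{H^N}+\|n_1\|_{H^{N-1}}+\|\jx^2(u_0,n_0,n_1)\|_{L^2}\le\e\le\e_0,
\end{equation}
then \eqref{ZS} has a unique solution with $(u,n,\partial_tn)\in C([0,\infty);H^{N+1}\times H^N\times H^{N-1})$, and
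\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\e(1+t)^{-1-\alpha},\qquad \|n(t)\|_{L^\infty}\lesssim\e(1+t)^{-1}.
\end{equation}
Moreover, there are $u_+\in H^{N/2}$ and a solution $n_+$ of $\Box n_+=0$ such that, as $t\to\infty$,
\[
\|u(t)-e^{it\Delta}u_+\|_{H^{N/2}}+\|(n-n_+)(t)\|_{H^N}+\|\partial_t(n-n_+)(t)\|_{H^{N-1}}\to0 .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{BPSW}, whose hypotheses imply \eqref{data} up to a constant. In that paper $\gamma>0$, the constants $N$ and $\e_0$ depend on $\gamma$, and the proof requires $\alpha<\min(\gamma/2,1/6)$. The wave data there also satisfy a Besov condition, which forces $\int n_1\,dx=0$ and which we do not need.

\subsection{Background and earlier results}

\subsubsection{The Zakharov system}
For $\gamma=1$, \eqref{ZS} is Zakharov's model of Langmuir waves \cite{Z}; see \cite{OT,BC,GTV} for its well-posedness theory. Guo and Nakanishi \cite{GN} proved scattering for small radial data in the energy space, and Guo, Lee, Nakanishi and Wang \cite{GLNW} replaced radial symmetry by angular regularity. The rates \eqref{decay} were first obtained by Hani, Pusateri and Shatah \cite{HPS}, by the method of space-time resonances.

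\subsubsection{Other values of $\gamma$}
Beck, Pusateri, Sosoe and Wong \cite{BPSW} extended the method of \cite{HPS} to $0<\gamma\le1$. These two papers are the closest to ours, and we know of no other proof of their pointwise bounds. Kato and Tojo \cite{KT} treated small radial data in the energy class for $1/2\le\gamma\le1$. We make no claim about $\gamma<0$.

\subsubsection{Techniques}
The proofs in \cite{HPS,BPSW} differentiate Duhamel's formula in Fourier space, integrate by parts in time and frequency, and estimate the resulting bilinear and trilinear terms one by one. To show that $n$ decays, they also decompose the profile of $u$ in space. We use neither step. Instead we apply $(x+2it\nabla)^2+4t^2n$ to the first equation and $t\partial_t+x\cdot\nabla+2$ to the second. The error produced by the first operator involves $n$ only through the function produced by the second. The estimates then close by H\"older's inequality, interpolation and linear dispersive bounds.

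The ingredients have a history. Identity \eqref{idK} below is the operator form of the pseudo-conformal law of Ginibre and Velo \cite{GV79}. Cuccagna, Georgiev and Visciglia \cite{CGV} used powers of this operator for static potentials, and Soffer \cite{So} used conformal identities for time-dependent ones. In the final value problem for $\gamma=-1$, Ginibre and Velo \cite{GV12}, adapting an idea of Nakanishi, used the local conservation of mass to control the time variation of the rescaled wave field; \eqref{idm} serves the same purpose here. The first identity in \eqref{idrho} underlies Tsutsumi's null gauge condition \cite{Ts}, and is the physical space form of the null structure in \cite{HPS,BPSW}. Recovering a derivative by differentiating in time is the device of Ozawa and Tsutsumi \cite{OT}. From \cite{HPS,BPSW} we keep the form of the norm on $u$ and the idea of trading derivatives for small powers of $t$, and from \cite{BPSW} the idea of measuring $\Lambda^{-1}n$ in $L^3$. No estimate from those two papers is assumed.

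\section{Preliminary setup}

It suffices to treat $\alpha$ close to $1/6$, so we fix
\[
\alpha=\tfrac16-\tfrac\delta2,\qquad 0<\delta\le\tfrac1{100},\qquad k=\lceil 12/\delta\rceil,\qquad N=2k .
\]
Implicit constants depend only on $\delta$, and $\e\le1$. We abbreviate $\|\cdot\|_{L^p(\R^3)}$ to $\|\cdot\|_p$, and set $\|h\|_{\dot B^s_{p,1}}=\sum_{j\in\mathbb Z}2^{sj}\|P_jh\|_p$, where the $P_j$ are the Littlewood-Paley projections.

Put $\rho=|u|^2$ and $w_0=n_0+i\Lambda^{-1}n_1$. The wave equation in \eqref{ZS} is solved by $n=\re w$, where
\begin{equation}\label{w}
w(t)=e^{-it\Lambda}w_0-i\int_0^te^{-i(t-s)\Lambda}\Lambda^\gamma\rho(s)\,ds ,
\end{equation}
and then $\partial_tn=\Lambda\im w$. We also use the profile $f=e^{-it\Delta}u$ and the operator
\[
J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t}.
\]
With $J^2=\sum_jJ_j^2$, we have $Ju=e^{it\Delta}(xf)$ and $J^2u=e^{it\Delta}(|x|^2f)$.

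\subsection{Standard inequalities and local solutions}
Besides the Sobolev, Bernstein and Mikhlin theorems, we use the following facts. The wave group satisfies
\begin{align}
\|e^{it\Lambda}h\|_3&\lesssim|t|^{-1/3}\|\Lambda^{2/3}h\|_{3/2},\label{disp3}\\
\|e^{it\Lambda}h\|_{\dot B^0_{\infty,1}}&\lesssim\jt^{-1}\big(\|h\|_{\dot B^2_{1,1}}+\|h\|_{H^2}\big).\label{dispinf}
\end{align}
See \cite{Br,SS}; the $H^2$ norm accounts for $|t|\le1$. We also need the inequalities
\begin{align}
\|\Lambda^{-a}h\|_{3/2}&\lesssim\|h\|_p &&(0\le a\le\tfrac13,\ \tfrac3p=2+a),\label{HLS}\\
\|h\|_{W^{3,p}}&\lesssim\|h\|_p^{1-3/k}\|h\|_{W^{k,p}}^{3/k} &&(1\le p\le\infty),\label{GN}\\
\|\partial^\mu g\,\partial^\nu h\|_2&\lesssim\|g\|_\infty\|h\|_{H^l}+\|g\|_{H^l}\|h\|_\infty &&(|\mu|+|\nu|\le l),\label{Moser}\\
\|\jx^{2(1-\theta)}h\|_{H^{\theta l}}&\lesssim\|\jx^2h\|_2+\|h\|_{H^l} &&(0<\theta<1,\ l>0).\label{NP}
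\end{align}
The first three are those of Hardy-Littlewood-Sobolev, Gagliardo-Nirenberg and Moser (see \cite[Chapter 13]{Ta} for the latter two). For \eqref{NP} see \cite[Lemma 4]{NP}.

Taking $\theta=1/20$ in \eqref{NP} gives $\|\jx^{19/10}(n_0,n_1)\|_{H^3}\lesssim\e$. Since $\jx^{-19/10}\in L^2$ and $\jx^{-9/10}\in L^{18/5}$, H\"older's inequality yields
\begin{equation}\label{data2}
\|(n_0,n_1)\|_{W^{3,1}}+\|\jx(n_0,n_1)\|_{W^{3,9/7}}\lesssim\e .
\end{equation}
Now $W^{3,1}\subset\dot B^1_{1,1}\cap\dot B^2_{1,1}$ and $\|\Lambda^{-1}n_1\|_2\lesssim\|n_1\|_{6/5}$, so
\begin{equation}\label{dataw}
\|w_0\|_{H^N}+\|w_0\|_{\dot B^2_{1,1}}\lesssim\e .
\end{equation}

Let $Y_T=C([0,T];H^{N+1})\cap C^1([0,T];H^{N-1})$. If $\phi(0)\in H^{N+1}$ and $i\partial_t\phi+\Delta\phi=F\in C^1([0,T];H^{N-1})$, then $\phi\in Y_T$ and
\begin{equation}\label{lin}
\|\phi\|_{Y_T}\lesssim\|\phi(0)\|_{H^{N+1}}+\|F(0)\|_{H^{N-1}}+\int_0^T\big(\|F\|_{H^{N-1}}+\|\partial_tF\|_{H^{N-1}}\big)\,dt .
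\end{equation}
To see this, estimate $\phi$ and $\partial_t\phi$ in $H^{N-1}$ by Duhamel's formula, and use $\Delta\phi=F-i\partial_t\phi$.

\begin{lemma}\label{local}
Under \eqref{data} there is a unique maximal solution $(u,w)\in C([0,T^*);H^{N+1}\times H^N)$, and its norm in $H^{N+1}\times H^N$ is unbounded if $T^*<\infty$. The functions $\jx^2u$ and $J^2u$ belong to $C([0,T^*);L^2)$.
\end{lemma}

\begin{proof}
Given $u\in Y_T$ with $u(0)=u_0$, define $n=\re w$ by \eqref{w}. Then $\|n\|_{H^N}+\|\partial_tn\|_{H^{N-1}}\lesssim\|w_0\|_{H^N}+T\|u\|_{Y_T}^2$. Let $\Phi u$ solve the Schr\"odinger equation with source $nu$ and datum $u_0$. Since $H^{N-1}$ is an algebra, \eqref{lin} gives, for two such functions $u,\tilde u$ of norm at most $R$,
\begin{align*}
\|\Phi u\|_{Y_T}&\lesssim\|u_0\|_{H^{N+1}}(1+\|w_0\|_{H^N})+T(\|w_0\|_{H^N}+TR^2)R,\\
\|\Phi u-\Phi\tilde u\|_{Y_T}&\lesssim T(\|w_0\|_{H^N}+TR^2)\|u-\tilde u\|_{Y_T}.
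\end{align*}
So $\Phi$ is a contraction for $R$ large and $T$ small, depending only on $\|(u_0,w_0)\|_{H^{N+1}\times H^N}$. This gives existence, uniqueness and the continuation criterion.

For $r\geq1$ let $\omega=\jx^2/(1+\jx^2/r)$, so that $|\nabla\omega|^2\lesssim\omega$ and $|\Delta\omega|\lesssim1$ uniformly in $r$. Integration by parts shows that $\|\omega^{1/2}\nabla u\|_2\lesssim\|\omega u\|_2+\|u\|_{H^2}$. Hence the same bound holds for $[\Delta,\omega]u=(i\partial_t+\Delta-n)(\omega u)$. By Gronwall's inequality, and letting $r\to\infty$, the functions $\jx^2u$ and $\jx\nabla u$ are bounded in $L^2$ on compact time intervals. Duhamel's formula then shows that $\jx^2u$ is continuous in $L^2$. By the interpolation bound just used, so are $\jx\nabla u$ and $J^2u$.
\end{proof}

\subsection{Norms and a priori bounds}
Only $u$ enters the bootstrap. For $T<T^*$ let
\[
\|u\|_{X_T}=\sup_{0\le t\le T}\Big(\jt^{-\delta}\|f\|_{H^{N+1}}+\|\jx f\|_2+\jt^{-2/3-\delta}\big\||x|^2f\big\|_2\Big).
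\]
Apply the inequalities $\|h\|_6\lesssim\|\nabla h\|_2$ and $\|h\|_\infty^2\lesssim\|\nabla h\|_2\|\nabla^2h\|_2$ to $h=e^{-i|x|^2/4t}u$ if $t\ge1$, and to $h=u$ if $t\le 1$. This gives
\begin{equation}\label{udecay}
\|u(t)\|_6\lesssim\jt^{-1}\|u\|_{X_T},\qquad\|u(t)\|_\infty\lesssim\jt^{-1-\alpha}\|u\|_{X_T}\qquad(0\le t\le T).
\end{equation}
From now on $0<t\le T$, and we assume the a priori bound
\begin{equation}\label{apriori}
\|u\|_{X_T}\le\e_1:=\e^{1/2}.
\end{equation}
Our aim is to improve it to $\|u\|_{X_T}\lesssim\e$.

\subsection{Strategy of the proof}
Define
\[
S=t\partial_t+x\cdot\nabla,\qquad m=(S+2)n,\qquad K=J^2+4t^2n,\qquad q=\bar u\,Ju .
\]
The proof rests on the following identities.

\begin{lemma}\label{identities}
The solution satisfies
\begin{gather}
(i\partial_t+\Delta-n)Ku=4it\,mu,\label{idK}\\
t\nabla\rho=\im q,\qquad (S+3)\rho=\dv\re q,\label{idrho}\\
\Box m=\Lambda^{1+\gamma}\sigma,\qquad\text{where}\quad\sigma:=\dv\re q-\gamma\rho .\label{idm}
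\end{gather}
\end{lemma}

\begin{proof}
The operator $J^2=|x|^2+4it\,x\cdot\nabla+6it-4t^2\Delta$ commutes with $i\partial_t+\Delta$. Therefore
\begin{align*}
[i\partial_t+\Delta-n,K]&=[J^2,n]+4[i\partial_t+\Delta,t^2n]\\
&=\big(4it\,x\cdot\nabla n-4t^2[\Delta,n]\big)+\big(4i\partial_t(t^2n)+4t^2[\Delta,n]\big)=4it\,m ,
\end{align*}
which is \eqref{idK}. Next, $q=x\rho+2it\,\bar u\nabla u$. Taking real and imaginary parts and using $\partial_t\rho=-2\dv\im(\bar u\nabla u)$, we get \eqref{idrho}. Finally, $\Box S=(S+2)\Box$ and $S\Lambda^a=\Lambda^a(S-a)$, so
\[
\Box m=(S+4)\Lambda^{1+\gamma}\rho=\Lambda^{1+\gamma}(S+3-\gamma)\rho=\Lambda^{1+\gamma}\sigma.\qedhere
\]
\end{proof}

We first bound $\rho$ and $q$. In Section \ref{secn} we insert these bounds into the wave equations for $n$ and $m$. In Section \ref{secu} we return to $u$: pairing \eqref{idK} with $u$ controls $xf$, and pairing it with $Ku$ controls $|x|^2f$.

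\subsection{Bounds on $\rho$ and $q$}

\begin{lemma}\label{density}
Under \eqref{apriori} we have, for $1\le p\le3$,
\begin{equation}\label{low}
\|\rho\|_p\lesssim\e\jt^{-3+3/p},\qquad\|q\|_{3/2}\lesssim\e\jt^{-1},\qquad\|\nabla^2\rho\|_1\lesssim\e\jt^{-4/3+\delta}.
\end{equation}
Three more derivatives cost at most a factor $\jt^\delta$:
\begin{equation}\label{high}
\|(\rho,q)\|_{W^{3,3/2}}\lesssim\e\jt^{-1+\delta},\qquad\|\nabla^2\rho\|_{W^{3,1}}\lesssim\e\jt^{-4/3+2\delta},\qquad\|u\|_{W^{3,\infty}}\lesssim\e_1\jt^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow by H\"older's inequality from $\|u\|_2+\|Ju\|_2\lesssim\e_1$ and $\|u\|_6\lesssim\e_1\jt^{-1}$. Applying the rule $2it\nabla(\bar gh)=\bar g\,Jh-\overline{Jg}\,h$ twice, we find
\[
t^2\|\nabla^2\rho\|_1\lesssim\|f\|_2\big\||x|^2f\big\|_2+\|xf\|_2^2\lesssim\e\jt^{2/3+\delta}.
\]
Together with $\|\nabla^2\rho\|_1\lesssim\|u\|_{H^2}^2$ for $t\le1$, this completes \eqref{low}.

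By \eqref{NP} with $\theta=1/2$ and $l=2k$, we have $\|Ju\|_{H^k}=\|xf\|_{H^k}\lesssim\e_1\jt$. Also $\|u\|_{H^{k+2}}\le\e_1\jt$. The Leibniz rule and Sobolev embedding thus give the crude bounds
\[
\|(\rho,q)\|_{W^{k,3/2}}+\|\nabla^2\rho\|_{W^{k,1}}\lesssim\e\jt^2,\qquad\|u\|_{W^{k,\infty}}\lesssim\e_1\jt^2 .
\]
Interpolate these with \eqref{low} and \eqref{udecay} by means of \eqref{GN}. The exponents of $\jt$ at the two ends differ by at most $4$, so the loss is at most $\jt^{12/k}\le\jt^\delta$. Since $\delta<\alpha$, \eqref{high} follows.
\end{proof}

\section{Estimates for $n$}\label{secn}

\subsection{Energy and decay estimates}

\begin{proposition}\label{propw}
Under \eqref{apriori} we have
\[
\|w\|_{H^N}\lesssim\e,\qquad\|w\|_\infty\le\|w\|_{\dot B^0_{\infty,1}}\lesssim\e\jt^{-1},\qquad\|w\|_3\lesssim\e\jt^{-1/3}.
\]
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{source}
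\|\Lambda^\gamma\rho\|_{H^N}+\|\Lambda^\gamma\rho\|_{\dot B^2_{1,1}}\lesssim\e\jt^{-9/8}.
\end{equation}
By \eqref{Moser}, the first norm is bounded by a multiple of $\|u\|_\infty\|u\|_{H^{N+1}}\lesssim\e\jt^{-1-\alpha+\delta}$, and $\alpha-\delta>1/8$. For the second, Bernstein's inequality and Lemma \ref{density} give
\[
\sum_{j}2^{(2+\gamma)j}\|P_j\rho\|_1\lesssim\sum_{j\le0}\big(2^{2j}\|\rho\|_1\big)^{1/10}\|\nabla^2\rho\|_1^{9/10}+\sum_{j>0}2^{-j}\|\nabla^4\rho\|_1\lesssim\e\jt^{-6/5+\delta}.
\]
This proves \eqref{source}. The $H^N$ bound now follows from \eqref{w} and \eqref{dataw}. Using \eqref{dispinf} as well, we get
\[
\|w(t)\|_{\dot B^0_{\infty,1}}\lesssim\e\jt^{-1}+\e\int_0^t\langle t-s\rangle^{-1}\js^{-9/8}\,ds\lesssim\e\jt^{-1}.
\]
The $L^3$ bound follows by interpolation between $L^2$ and $L^\infty$.
\end{proof}

\subsection{Weighted estimates}

\begin{proposition}\label{propm}
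Under \eqref{apriori} we have
\[
\|m(t)\|_3\lesssim\e\,t^{-1/3}\jt^\delta,\qquad\int_0^T\|\Lambda^{-1}m(t)\|_3\,\frac{dt}{\jt}\lesssim\e,\qquad\|\Lambda^{-1}n(t)\|_3\lesssim\e .
\]
\end{proposition}

\begin{proof}
The Cauchy data of $m$ are $(2+x\cdot\nabla)n_0$ and $(3+x\cdot\nabla)n_1=\dv(xn_1)$. By \eqref{idm} and uniqueness for the linear wave equation,
\begin{equation}\label{duhm}
m(t)=\re\Big(e^{-it\Lambda}z_0-i\int_0^te^{-i(t-s)\Lambda}\Lambda^\gamma\sigma(s)\,ds\Big),
\end{equation}
where $z_0=(2+x\cdot\nabla)n_0+i\Lambda^{-1}\dv(xn_1)$. By \eqref{HLS}, \eqref{data2} and the boundedness of the Riesz transforms,
\[
\|\Lambda^{2/3}z_0\|_{3/2}+\|\Lambda^{-1/3}z_0\|_{3/2}\lesssim\|z_0\|_{W^{1,9/7}}\lesssim\e .
\]
As for the source, \eqref{high} gives
\[
\|\Lambda^{\gamma+2/3}\sigma\|_{3/2}+\|\Lambda^{\gamma-1/3}\dv\re q\|_{3/2}\lesssim\|(\rho,q)\|_{W^{3,3/2}}\lesssim\e\js^{-1+\delta}.
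\]
It remains to bound $\Lambda^{\gamma-1/3}\rho$. Let $\kappa=\min(\gamma,1/4)$ and $3/p=7/3-\kappa$. By Mikhlin's theorem, \eqref{HLS} and Lemma \ref{density},
\[
\|\Lambda^{\gamma-1/3}\rho\|_{3/2}\lesssim\|\Lambda^{\kappa-1/3}\rho\|_{3/2}+\|\Lambda\rho\|_{3/2}\lesssim\|\rho\|_p+\|\nabla\rho\|_{3/2}\lesssim\e\js^{-2/3-\kappa}.
\]
Now apply \eqref{disp3} to \eqref{duhm}, and to $\Lambda^{-1}$ of \eqref{duhm}. Since
\[
\int_0^t(t-s)^{-1/3}\js^{-1+a}\,ds\lesssim t^{-1/3}\jt^a\qquad\text{uniformly for }\delta\le a\le\tfrac13,
\]
we obtain the stated bound on $\|m\|_3$, together with
\[
\|\Lambda^{-1}m(t)\|_3\lesssim\e\,t^{-1/3}\big(\jt^\delta+\gamma\jt^{1/3-\kappa}\big).
\]
Integrate this against $dt/\jt$. The first term contributes $O(\e)$. The second is absent if $\gamma=0$, and otherwise contributes $O(\e\gamma/\kappa)=O(\e)$, because $\gamma\le4\kappa$.

We turn to $\Lambda^{-1}n$. For $t\le1$, the formula $\Lambda^{-1}n(t)=\Lambda^{-1}n_0+\int_0^t\im w\,ds$ suffices, by Proposition \ref{propw} and $\|\Lambda^{-1}n_0\|_3\lesssim\|n_0\|_{3/2}\lesssim\e$. For $t\ge1$, integrate the identity $\partial_s[s^2n(s,sy)]=s\,m(s,sy)$ from $1$ to $t$. As $\|\Lambda^{-1}[h(s\,\cdot)]\|_3=s^{-2}\|\Lambda^{-1}h\|_3$, this gives
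\[
\|\Lambda^{-1}n(t)\|_3\le\|\Lambda^{-1}n(1)\|_3+\int_1^t\|\Lambda^{-1}m(s)\|_3\,\frac{ds}s\lesssim\e.\qedhere
\]
\end{proof}

\section{Estimates for $u$}\label{secu}

\begin{proposition}\label{propu}
Under \eqref{apriori} we have $\|u\|_{X_T}\lesssim\e$.
\end{proposition}

The three terms of the norm are treated in the next three subsections. Since $n$ is real and bounded, $\|u\|_2$ is conserved. By Lemma \ref{local}, $Ku$ and $mu$ are continuous in $L^2$, so the usual $L^2$ identities apply to \eqref{idK}.

\subsection{Estimate for $xf$}
From \eqref{idK} and the equation for $u$ we get $\frac{d}{dt}\int\bar u\,Ku\,dx=4t\int m\rho\,dx$. That is,
\begin{equation}\label{pc}
\|xf(t)\|_2^2+4t^2\int n\rho\,dx=\|xu_0\|_2^2+4\int_0^ts\int m\rho\,dx\,ds .
\end{equation}
By \eqref{idrho} and \eqref{low}, for $h=n$ or $h=m$,
\[
t\Big|\int h\rho\,dx\Big|\lesssim\|\Lambda^{-1}h\|_3\,\|t\nabla\rho\|_{3/2}\lesssim\e\jt^{-1}\|\Lambda^{-1}h\|_3 .
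\]
Inserting this into \eqref{pc} and using Proposition \ref{propm}, we find
\[
\|xf(t)\|_2^2\lesssim\e^2+\e\|\Lambda^{-1}n(t)\|_3+\e\int_0^t\|\Lambda^{-1}m(s)\|_3\,\frac{ds}{\js}\lesssim\e^2 .
\]

\subsection{Estimate for $|x|^2f$}
The $L^2$ estimate for \eqref{idK} reads $\|Ku(t)\|_2\le\||x|^2u_0\|_2+4\int_0^ts\|mu\|_2\,ds$. Since $J^2u=Ku-4t^2nu$, Propositions \ref{propw} and \ref{propm} and \eqref{udecay} give
\[
\big\||x|^2f(t)\big\|_2\lesssim\e+t^2\|n\|_3\|u\|_6+\int_0^ts\|m\|_3\|u\|_6\,ds\lesssim\e+\e\e_1\jt^{2/3+\delta}.
\]

\subsection{Energy estimate}
We apply \eqref{lin} with $F=nu$. By \eqref{Moser}, \eqref{udecay} and Proposition \ref{propw},
\begin{equation}\label{F}
\|F\|_{H^N}\lesssim\|n\|_\infty\|u\|_{H^N}+\|n\|_{H^N}\|u\|_\infty\lesssim\e\e_1\jt^{-1+\delta}.
\end{equation}
From $\partial_tu=i\Delta u-iF$ and \eqref{high} we deduce that $\|\partial_tu\|_{H^{N-1}}\lesssim\e_1\jt^\delta$ and $\|\partial_tu\|_\infty\lesssim\e_1\jt^{-1}$. Next, write $\partial_tn=\dv v$ with $v=-\nabla\Lambda^{-1}\im w$. The Riesz transforms are bounded on $\dot B^0_{\infty,1}$, so $\|v\|_\infty\lesssim\e\jt^{-1}$ and $\|v\|_{H^N}\lesssim\e$. Applying \eqref{Moser} to $\partial_tF=n\,\partial_tu+u\dv v$, we obtain
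\begin{align*}
\|\partial_tF\|_{H^{N-1}}&\lesssim\|n\|_\infty\|\partial_tu\|_{H^{N-1}}+\|n\|_{H^{N-1}}\|\partial_tu\|_\infty+\|v\|_\infty\|u\|_{H^N}+\|v\|_{H^N}\|u\|_\infty\\
&\lesssim\e\e_1\jt^{-1+\delta}.
\end{align*}
Thus \eqref{lin} on $[0,t]$ gives $\|u(t)\|_{H^{N+1}}\lesssim\e+\e\e_1\jt^\delta$. Proposition \ref{propu} is proved. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{local}, $\|u\|_{X_T}$ is continuous in $T$, and it is $O(\e)$ at $T=0$. By Proposition \ref{propu}, the bound $\|u\|_{X_T}\le\e^{1/2}$ implies $\|u\|_{X_T}\le C\e$, with $C$ depending only on $\delta$. If $\e_0$ is small, the latter bound therefore holds for all $T<T^*$. Proposition \ref{propw} and the continuation criterion then show that $T^*=\infty$. Any solution in the class of the theorem has $n=\re w$ with $w$ given by \eqref{w}, so uniqueness is part of Lemma \ref{local}. The decay estimates \eqref{decay} follow from \eqref{udecay} and Proposition \ref{propw}.

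By \eqref{w} and \eqref{source}, $e^{it\Lambda}w(t)$ converges in $H^N$ to some $w_+$, and we take $n_+=\re e^{-it\Lambda}w_+$. Finally, $\|F\|_2\le\|n\|_3\|u\|_6\lesssim\jt^{-4/3}$. Interpolating with \eqref{F} gives
\[
\|\partial_tf\|_{H^{N/2}}=\|F\|_{H^{N/2}}\lesssim\jt^{-7/6+\delta/2}.
\]
This is integrable, so $f(t)$ converges in $H^{N/2}$ to some $u_+$. \qed

\end{document}
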